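# A Short Proof of the Cauchy Inequality for Geometric Intersection Numbers

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1.** This note gives a short proof of the Cauchy type inequality of Luo and Stong [LS1] for geometric intersection numbers on a surface with boundary. The proof covers the most general form of the inequality, in which arcs and boundary-parallel loops are allowed. We also determine the best constants.

**1.2.** We first recall the setting. Let $\Sigma$ be a compact connected orientable surface with non-empty boundary and negative Euler characteristic. A proper 1-submanifold is *essential* if no component is a null homotopic loop or an arc homotopic, relative to its ends, into $\partial\Sigma$. Let $ES(\Sigma)$ be the set of isotopy classes of essential 1-submanifolds, where end points may move along the boundary. The subset $CS_0(\Sigma)$ of *closed curve systems* consists of the classes with no arc and no boundary-parallel loop. The *geometric intersection number* $I(\alpha,\beta)$ is the least value of $|a\cap b|$ for $a\in\alpha$ and $b\in\beta$.

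Fix an *ideal triangulation* $t=t_1\cup\dots\cup t_N$, that is, a maximal family of disjoint, pairwise non-isotopic essential arcs. Throughout, we write
$$x_i=I(\alpha,t_i),\qquad y_i=I(\beta,t_i),\qquad z_i=I(\gamma,t_i).$$
For closed curve systems, put $|\alpha|=\sum x_i$ and $|\beta-\gamma|=\sum|y_i-z_i|$.

**1.3. Theorem** (Luo–Stong). *For all $\alpha,\beta,\gamma\in CS_0(\Sigma)$,*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le|\alpha|\,|\beta-\gamma|.$$

The idea is as follows. The triangulation cuts $\alpha$ into $|\alpha|$ chords. The number of times $\beta$ crosses one chord is the largest of three signed counts of the points of $\beta$ on $t$. We can draw $\gamma$ so that its points on $t$ differ from those of $\beta$ in only $|\beta-\gamma|$ places. Each chord then gains at most $|\beta-\gamma|$ crossings, and the theorem follows.

The same argument proves the general form, Theorem 3.2 below. The proof in [LS1] parametrizes $ES(\Sigma)$, joins $2\beta$ to $2\gamma$ by a chain of intermediate classes, and examines six surgeries in each direction, with separate estimates in an octagon and an annulus. None of these steps is needed here.

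**1.4.** It is stated in [LS1] that the constants in Theorems 1.3 and 3.2 are optimal. We prove this for Theorem 3.2. In particular, the constant 1 is optimal when $\beta$ and $\gamma$ may contain boundary-parallel loops. When all three classes lie in $CS_0(\Sigma)$, the statement needs a correction: the best constant is $2/3$. Both facts are proved in §4.

**1.5.** The inequality implies that $I$ extends continuously to compactly supported measured laminations [LS1, §1.4]; see [Bo] for a more general continuity theorem. Rees [Re] had earlier obtained such an inequality with a constant depending on a choice of train tracks. Arana-Herrera [AH] deduces Lipschitz bounds, also with unspecified constants, from a convexity theorem of Mirzakhani. Fock and Goncharov [FG] treat the intersection pairing as the tropicalization of trace functions.

The idea of straightening arcs and reading their crossings from their end points is taken from [LS1] (see also [LS2]). The formulas of Lemma 2.3 are close relatives of the tropical Ptolemy relation, which describes the change of the coordinates under a flip [FG]. The device of adding boundary-parallel loops, used in 4.3, also appears in [FG]. The only facts we quote are the standard ones in 2.1 and, in §4, the determinant formula on the torus.

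## §2. Preliminaries

**2.1.** We use the following facts about minimal position ([FLP, Exposé 3], [FM, §1.2]).

Two transverse essential 1-submanifolds realize their intersection number if and only if they form no bigon, and no half-bigon with $\partial\Sigma$. The pairing $I$ is additive over components. Finitely many classes always have representatives in general position which realize all their pairwise intersection numbers at once. To obtain these, take geodesics perpendicular to the boundary in a hyperbolic metric with geodesic boundary. Then replace boundary or repeated components by nearby parallel copies, and perturb away triple points.

**2.2.** Collapse each boundary component to a point, called a *vertex*. The $t_i$ become the *edges* of a decomposition into triangles, which we take to be Euclidean and equilateral. Two sides of a triangle may be the same edge. Vertices are never counted as intersection points, since segments reaching a vertex from different directions end at different points of $\partial\Sigma$.

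A *corner chord* is an arc in a triangle joining interior points of two different sides. An *end chord* joins an interior point of a side to the opposite vertex. A 1-submanifold is *normal* if $t$ cuts it into chords. By 2.1, a representative which meets $t$ minimally is normal, apart from components parallel to edges. Conversely, a normal representative meets each edge minimally.

The isotopy class of a normal 1-submanifold is unchanged if we slide its points along the edges, keeping their order, or straighten its chords. Straightening two normal 1-submanifolds with no common point on $t$ does not increase their number of intersections. Indeed, two straight chords meet at most once, and only if their ends alternate around the triangle.

We note one more fact.

$(*)$ *A normal representative of a class in $CS_0(\Sigma)$ has no chord with both ends on the same edge.*

Such a chord would cut off a vertex $v$ between two sides which are glued together. By orientability the gluing fixes $v$. The innermost chord cutting off $v$ would then join the first point of that edge to itself, and would be a boundary-parallel loop.

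**2.3.** Let $s$ be a straight chord in a triangle $uvw$, from a point $X$ of the side $vu$ to a point $Y$. Here $Y$ is interior to $vw$ if $s$ is a corner chord, and $Y=w$ if $s$ is an end chord. Let $P,P',Q,Q',R$ be the open segments $vX,\ Xu,\ vY,\ Yw,\ uw$.

```
              v
             / \
          P /   \ Q
           X--s--Y
       P' /       \ Q'
         u---------w
              R
```

Let $b$ be a finite family of disjoint straight chords which share no end with $s$, except possibly a vertex. Let $p,p',q,q',r$ be the numbers of ends of $b$ in the five segments.

**Lemma.** *If $s$ is a corner chord, then*
$$|s\cap b|=\max\{\,p-q,\ \ q-p,\ \ r-p'-q'\,\}.\tag{1}$$
*If $s$ is an end chord, then*
$$|s\cap b|=\max\{\,0,\ \ q-p,\ \ r-p'\,\}.\tag{2}$$

**Proof.** Let $s$ be a corner chord. Suppose that $k$ chords of $b$ cut off $v$, that $m$ end at $v$, and that $e$ end at $u$ or $w$. The $k$ chords use the $k$ points nearest to $v$ on each of the two sides. So exactly $\min\{p,q,k\}$ chords join $P$ to $Q$, and every other chord with an end in $P\cup\{v\}\cup Q$ crosses $s$. This, and a count of the ends on the three sides, give
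$$|s\cap b|=p+q-2\min\{p,q,k\}+m,\qquad r-p'-q'=p+q-2k+m-e.$$
If $m=e=0$, formula (1) follows at once. This is the only case needed for Theorem 1.3.

If $m>0$, disjointness forces $k=e=0$, and both sides of (1) equal $p+q+m$. If $e>0$, say a chord ends at $w$, then $m=0$ and every chord leaving $vw$ cuts off $v$. Thus $k\ge q$, and both sides of (1) equal $|p-q|$.

Now let $s$ be an end chord. A chord which leaves $Q$ and misses $s$ must end in $P$. So $|s\cap b|\ge q-p$, and by symmetry $|s\cap b|\ge r-p'$. This proves (2) if no chord crosses $s$.

A chord which does cross $s$ joins $Q$ to $R$, or $Q$ to $P'\cup\{u\}$, or $R$ to $P\cup\{v\}$. Chords of the last two kinds would cross each other, so by symmetry we may assume that the last kind is absent. Then all crossing chords leave $Q$, and any one of them separates $P$ from $w$. Hence every chord leaving $P$ ends in $Q$, and $|s\cap b|=q-p$. $\square$

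## §3. Intersection Numbers of Curves and Arcs

We first prove Theorem 1.3, and then check that the argument applies to all essential 1-submanifolds.

**3.1. Proof of Theorem 1.3.** Choose normal representatives $a\in\alpha$ and $b\in\beta$ with $|a\cap b|=I(\alpha,\beta)$ and with no common point on $t$. Take any normal $c\in\gamma$. Slide its points along each $t_i$ to positions off $a$, so that one of the sets $b\cap t_i$ and $c\cap t_i$ contains the other. Then $c\cap t$ is obtained from $b\cap t$ by adding or deleting $d=|\beta-\gamma|$ points in all. Straighten $a$, $b$ and $c$. We still have $|a\cap b|=I(\alpha,\beta)$.

Let $s$ be a chord of $a$. Adding or deleting one point of $t$ changes each of the three expressions in (1) by at most 1. This holds even if the point appears on two sides of the triangle. Its two contributions could have the same sign only if it lay in both $P'$ and $Q'$, and $(*)$ excludes this. Therefore
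$$|s\cap c|\le|s\cap b|+d.$$
Summing over the $|\alpha|$ chords of $a$ gives
$$I(\alpha,\gamma)\le|a\cap c|\le I(\alpha,\beta)+|\alpha|\,d.$$
Exchanging $\beta$ and $\gamma$ finishes the proof. $\square$

**3.2.** For $\alpha,\beta,\gamma\in ES(\Sigma)$, let $x_i',y_i',z_i'$ be their numbers of components parallel to $t_i$. Put
$$|\alpha|=\sum(x_i+x_i'),\qquad |\beta-\gamma|=\sum\big(|y_i-z_i|+|y_i'-z_i'|\big).$$
The general form of the inequality [LS1, Theorem 3.3] is the following.

**Theorem** (Luo–Stong). *For all $\alpha,\beta,\gamma\in ES(\Sigma)$,*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le K\,|\alpha|\,|\beta-\gamma|$$
*with $K=2$. If $\alpha\in CS_0(\Sigma)$, one may take $K=1$.*

**Proof.** Suppose first that no component of the three classes is parallel to an edge. If $\alpha\in CS_0(\Sigma)$, the proof in 3.1 applies without change.

For any other $\alpha$, choose $a,b,c$ as in 3.1. A point of $t$ appears on at most two sides of a triangle. So adding or deleting it changes an expression in (1) by at most 2. It changes an expression in (2) by at most 1, because the two terms have opposite signs. Thus each chord of $a$ gains at most $d$ crossings for each of its ends interior to an edge. There are $2|\alpha|$ such ends, which gives $K=2$.

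In general, let $\alpha^\circ,\beta^\circ,\gamma^\circ$ be obtained by discarding the components parallel to edges. By additivity,
$$I(\alpha,\beta)=I(\alpha^\circ,\beta^\circ)+\sum(x_iy_i'+x_i'y_i),$$
and likewise for $\gamma$. Hence $|I(\alpha,\beta)-I(\alpha,\gamma)|$ is at most
$$K\Big(\sum x_i\Big)\Big(\sum|y_i-z_i|\Big)+\sum x_i|y_i'-z_i'|+\sum x_i'|y_i-z_i|\ \le\ K\,|\alpha|\,|\beta-\gamma|.\qquad\square$$

## §4. The Best Constants

**4.1. Theorem.** *(a) Neither constant in Theorem 3.2 can be lowered.*

*(b) For all $\alpha,\beta,\gamma\in CS_0(\Sigma)$,*
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le\tfrac23\,|\alpha|\,|\beta-\gamma|.$$
*For a suitable triangulation of the two-holed torus, equality holds with both sides non-zero.*

**4.2.** We begin with the examples. View the one-holed torus as $\mathbf R^2/\mathbf Z^2$ with a vertex at the origin, and take edges in the directions $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(1,1)$. Closed curve systems correspond to vectors in $\mathbf Z^2$ up to sign, and essential arcs to primitive vectors up to sign. The intersection number of a closed curve system with another one, or with an arc, is the absolute value of the determinant of the two vectors.

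Let $\beta$ be the boundary-parallel loop, and let $\gamma$ be the closed curve system with vector $(2,-2)$. Then $y=(2,2,2)$ and $z=(2,2,4)$, so $|\beta-\gamma|=2$.

- The closed curve $\alpha$ with vector $(1,1)$ has $|\alpha|=2$, $I(\alpha,\beta)=0$ and $I(\alpha,\gamma)=4$. So $K=1$ is attained.
- The arc $\alpha'$ with vector $(1,2)$ has $|\alpha'|=1$, $I(\alpha',\beta)=2$ and $I(\alpha',\gamma)=6$. So $K=2$ is attained.

This proves (a).

Next, double $t_1$ to a bigon with sides $t_1$ and $t_4$. Inside the bigon, draw a loop $t_5$ based at one corner. Put a new vertex inside this loop, and join it to that corner by an edge $t_6$. The result is an ideal triangulation of the two-holed torus. Draw $\alpha,\beta,\gamma$ as before, outside the disk bounded by $t_5$. Now $\beta$ surrounds both vertices, so all three classes are closed curve systems. They are normal, with
$$x=(1,1,0,1,0,0),\qquad y=(2,2,2,2,0,0),\qquad z=(2,2,4,2,0,0).$$
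We still have $I(\alpha,\beta)=0$ and $I(\alpha,\gamma)=4$, and $4=\frac23\cdot3\cdot2$. This is the case of equality in (b).

**4.3.** We now prove the inequality in (b) when there are more than two triangles. We repeat 3.1, choosing more carefully where points are added and deleted.

After doubling $\beta$ and $\gamma$, we may assume that each $\delta_i=z_i-y_i$ is even. Add to both $b$ and $c$ the same large number of small loops around every vertex, disjoint from $a$. This changes neither $|a\cap b|$ nor the differences $\delta_i$. We can now slide $c$ so that $c\cap t_i$ is obtained from $b\cap t_i$ by adding or deleting $|\delta_i|/2$ points at each end of $t_i$, beyond all points of $a$. Then straighten as before.

Let a chord $s$ of $a$ have its ends on $t_i$ and $t_j$, and let $t_k$ be the third side of its triangle. By $(*)$, $i\ne j$. In passing from $b$ to $c$, the expressions in (1) change by
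$$\pm\tfrac12(\delta_i-\delta_j)\qquad\text{and}\qquad\delta_k-\tfrac12(\delta_i+\delta_j).$$
Fix an index $l$. Say that $s$ has type A if $l\in\{i,j\}$, type B if $l=k\notin\{i,j\}$, and type C otherwise. The coefficient of $\delta_l$ in these changes has absolute value at most $\frac12$, $1$ and $0$, respectively. Writing $A_l,B_l,C_l$ for the numbers of chords of each type, we obtain
$$I(\alpha,\gamma)-I(\alpha,\beta)\le\sum_l\big(\tfrac12A_l+B_l\big)|\delta_l|.$$

A chord of type B lies in a triangle $H$ with three distinct edges $t_i,t_j,t_l$. Suppose that neither of its two neighbours along $a$ has type C. Then both lie in the other triangle $H'$ adjacent to $t_l$. So $H$ and $H'$ share all three edges and fill the surface, contrary to our assumption.

Thus every chord of type B has a neighbour of type C, and so $B_l\le2C_l$. It follows that
$$\tfrac12A_l+B_l\le\tfrac23(A_l+B_l+C_l)=\tfrac23|\alpha|.$$
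Exchanging $\beta$ and $\gamma$ gives the inequality.

**4.4.** If there are only two triangles, then $\Sigma$ is a three-holed sphere or a one-holed torus. The first has no non-empty closed curve system.

On the second, every ideal triangulation is equivalent to the one in 4.2, and any two of the $e_i$ form a basis of $\mathbf Z^2$. Regard $\alpha,\beta,\gamma$ as vectors. After changing the sign of $\gamma$ if necessary, we have $\det(e_i,\beta)\det(e_i,\gamma)\ge0$ for two indices, say $i=1,2$. For these indices, $|\det(e_i,\beta-\gamma)|=|y_i-z_i|$. Expanding the determinant in the basis $e_1,e_2$ gives
$$|I(\alpha,\beta)-I(\alpha,\gamma)|\le|\det(\alpha,\beta-\gamma)|\le x_1|y_2-z_2|+x_2|y_1-z_1|.$$
The $x_i$ satisfy the triangle inequalities, so each is at most $\frac12|\alpha|$. Hence (b) holds here even with the constant $\frac12$. This completes the proof of Theorem 4.1. $\square$
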